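\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\title{New lower bounds for the Shannon capacity\\ of the cycles of length $2^d+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity $\Theta(G)$ is the growth rate of the independence numbers of the strong powers of a graph $G$. We construct an independent set of size more than $1.40629\cdot148^{96}$ in $C_{11}^{288}$. This raises the best known lower bound for the $11$-cycle to $\Theta(C_{11})>5.29583$. The same method gives $\Theta(C_{19})>9.35732$ and, for every $d\ge3$ and $n=2^d+3$, the bound $\Theta(C_n)^d>(n^d+1)/(n-2)+0.16\,d$. The constructions combine a new product rule with two lattice packings that interlace along all $d$ axes. They can be checked by hand.
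\end{abstract}

\section{Introduction}
Let $G$ and $H$ be finite graphs. In the strong product $G\boxtimes H$, two distinct pairs are adjacent when they are equal or adjacent in each coordinate. Write $G^d$ for the $d$-th strong power and $\alpha$ for the independence number. The \emph{Shannon capacity}~\cite{shannon} of $G$ is
\[\Theta(G)=\sup_{d\ge1}\alpha(G^d)^{1/d}.\]

Lov\'asz~\cite{lovasz} showed that $\Theta(C_5)=\sqrt5$, and the capacity of every longer odd cycle is unknown. For $n=2^d+3$, Baumert et al.~\cite{baumert} found an independent set in $C_n^d$ of size
\[N_d=\frac{n^d+1}{n-2}.\]
The values $N_3=148$ and $N_4=7666$ gave the best bounds for $C_{11}$ and $C_{19}$ from 1971 until 2026. Itty, Rosin, Carstensen and Reichman~\cite{itty} then improved the bounds for $C_7$, $C_{11}$, $C_{13}$ and $C_{15}$, obtaining in particular $\Theta(C_{11})>5.289773$. Gao~\cite{gao} turned their construction for $C_7$ into a recursive product. Buys, Polak and Zuiddam~\cite{bpz} applied this product to several cycles, and later strengthened it with more general combining rules~\cite{repo}. Tandon~\cite{tandon} refined those rules for $C_7$. We know of no earlier lower bound above $5.2956$ for $C_{11}$ or above $9.3573$ for $C_{19}$.

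Here we improve both records, and we improve the bound of Baumert et al.\ for every $d\ge3$.

\begin{theorem}\label{thm:main}
We have $\Theta(C_{11})>5.29583$ and $\Theta(C_{19})>9.35732$. For every $d\ge3$ and $n=2^d+3$,
\[\Theta(C_n)^d>N_d+0.16\,d .\]
\end{theorem}
\begin{proof}
In Section~\ref{sec:con} we construct in each $C_n^d$ a configuration that we call a simple gadget of type $(N_d,d)$. Proposition~\ref{prop:amp} turns it into a large independent set in a higher power. The resulting bounds are computed in Sections~\ref{sec:11} and~\ref{sec:19}, and Table~\ref{tab:bounds} compares them with earlier ones.
\end{proof}

\begin{table}[ht]
\centering
\caption{Lower bounds on the Shannon capacity, and the upper bound of Lov\'asz.}\label{tab:bounds}
\begin{tabular}{cccccc}
\toprule
Graph & \cite{itty} & \cite{bpz} & \cite{repo} & New lower bound & Upper bound\\
\midrule
$C_{11}$ & $5.28977$ & $5.29450$ & $5.29549$ & $5.29583$ & $5.38631$\\
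$C_{19}$ & -- & $9.35719$ & $9.35720$ & $9.35732$ & $9.43478$\\
\bottomrule
\end{tabular}
\end{table}

The gains are small compared with the remaining gaps, and we do not improve the bounds for $C_7$, $C_{13}$ or $C_{15}$. We were also unable to decide whether $\Theta(C_{n+2})\ge\Theta(C_n)+1$ for all odd $n$. That inequality would give $\Theta(C_{11})\ge1+81^{1/3}>5.3267$.

\paragraph{Statement on AI use}
The constructions were found and this paper was written by a language model. No computer search was used, and the proofs have not been machine-checked. The one numerical computation is displayed in Table~\ref{tab:profiles}.

\section{Finding independent sets in strong products}
Gao's product starts from two independent sets: a main set in which some vertices can be moved to a neighbour, and an auxiliary set. It produces a main set larger than the Cartesian product, while the auxiliary sets are simply multiplied. Buys, Polak and Zuiddam~\cite{repo} describe such data by seven families of vertices with a prescribed pattern of non-adjacency, and search for rules that preserve the pattern; see~\cite{tandon} for an account. We follow this point of view.

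\subsection{Our approach}
In the starting configuration used for $C_{11}$ in~\cite{bpz}, each movable vertex lies on a path of four vertices. Our packings contain paths of five vertices. The extra vertex supplies a non-adjacency that survives in products. We use it in a product rule that enlarges both independent sets at once and keeps many vertices movable.

Two vertex sets \emph{touch} if a vertex of one is equal or adjacent to a vertex of the other. Two Cartesian products touch exactly when their first factors touch and their second factors touch.

A \emph{gadget} in $G$ is a list of ten independent sets
\[A,\ B,\ S,\ R,\ O,\ X,\ F,\ Z,\ Q,\ Y,\]
possibly empty, such that $|Q|=|Y|$ and two sets in the list may touch only if they form one of the \emph{allowed pairs}
\begin{equation}\label{eq:allowed}
AO,\ BO,\ AY,\ BY,\ BX,\ SX,\ SF,\ SZ,\ RX,\ RZ,\ RQ,\ QY .
\end{equation}
Its \emph{profile} is the vector of sizes $(a,b,s,r,o,x,f,z,y)$. The two independent sets mentioned above are $A\cup B\cup S\cup R$ and $O\cup X\cup F\cup Z\cup Q$. The gadget is \emph{simple of type $(N,t)$} if
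\[s=f=z=0,\qquad b=r=x=y=t,\qquad a=o=N-2t.\]

\begin{proposition}\label{prop:amp}
Suppose that $G$ has a simple gadget of type $(N,t)$ with $0<4t\le N$. If $m$ is a positive integer with $(1-4t/N)^m\le34/37$, then
\[\alpha(G^{96m})>1.40629\,N^{96m}.\]
\end{proposition}

\subsection{Three product rules}
Subscripts $1$ and $2$ refer to gadgets in graphs $G_1$ and $G_2$. The first rule is the main one.

\begin{lemma}\label{lem:product}
Put $\beta=a_1+b_1+s_1$, $\omega=o_1+f_1$ and $\xi=x_1+z_1$. Then $G_1\boxtimes G_2$ has a gadget with profile
\begin{align*}
a&=a_1a_2+y_1y_2, & o&=\omega o_2+y_1y_2,\\
b&=(b_1+s_1)a_2+\beta b_2, & x&=\beta x_2+\xi(o_2+y_2),\\
s&=\omega s_2+\xi(s_2+r_2)+y_1(x_2+f_2+z_2), & f&=\beta f_2+r_1(s_2+r_2),\\
r&=\omega r_2+r_1(o_2+y_2), & z&=\beta z_2+y_1b_2,\\
y&=\omega y_2+y_1a_2.
\end{align*}
\end{lemma}
\begin{proof}
Each cell of the following table is the product of its row set and its column set. Put the cell into the set named by its label, and discard it if it has no label.
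\[
\begin{array}{cl|cccccccccc}
 & & A_2&B_2&S_2&R_2&O_2&X_2&F_2&Z_2&Q_2&Y_2\\ \hline
1& O_1\cup F_1 & & &S&R&O& & & &Q&Y\\
2& A_1\cup B_1\cup S_1 &B^*&B& & & &X&F&Z& & \\
3& X_1\cup Z_1 & & &S&S&X& & & & &X\\
4& R_1 & & &F&F&R& & & & &R\\
5& Q_1 &Q&Z& & & &S&S&S& & \\
6& Y_1 &Y& & & & & & & &A,O&
\end{array}
\]
In the starred cell, the part $A_1\times A_2$ goes into $A$ and the rest into $B$. The cell $Y_1\times Q_2$ goes into both $A$ and $O$.

By~\eqref{eq:allowed}, each row set is independent, and different rows can touch only in the pairs $12$, $23$, $34$, $45$, $56$ and $62$. So every cell is independent, and the following list covers all ways in which two labelled cells can touch.
\begin{itemize}
\item Within one row: the columns $RQ$ and $QY$ in row 1 and the columns $BX$ in rows 2 and 5. The labels are $RQ$, $QY$, $BX$ and $ZS$.
\item Rows 1 and 2. They share no labelled column, and each label equals its column, except that column $A$ may have label $B$. Every set that may touch $A$ may touch $B$.
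\item Rows 2 and 3. Columns $S,R$ against $X,F,Z$ give the labels $SX$, $SF$, $SZ$. Columns $O,Y$ against $A,B$ give $XB$. The part $A_1\times A_2$ is not involved, since $A_1$ does not touch $X_1\cup Z_1$.
\item Rows 3 and 4. Only cells in the same column can touch, giving $SF$ and $XR$.
\item Rows 4 and 5. Columns $S,R$ against $X,F,Z$ give $FS$. Columns $O,Y$ against $A,B$ give $RQ$ and $RZ$.
\item Rows 5 and 6, and rows 6 and 2. Only cells in column $A$ can touch, giving $QY$, $YA$ and $YB$.
\end{itemize}
All these pairs of labels are allowed, no two cells with the same label touch, and $Y_1\times Q_2$ touches no other labelled cell. Adding the sizes of the cells gives the profile, and shows that $|Q|=|Y|$.
\end{proof}

The last step of our recursion is Gao's product~\cite{gao}, which generalizes the construction in~\cite{itty}. In our notation it reads as follows.

\begin{lemma}\label{lem:top}
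If $G$ has a gadget, then $\alpha(G^2)\ge(o+x+f+z)^2+2y(a+b+s+r)$.
\end{lemma}
\begin{proof}
The sets $W=O\cup X\cup F\cup Z$, $P=A\cup B$ and $H=S\cup R$ are independent, and none of the pairs $WQ$, $WY$, $PH$, $PQ$, $HY$ touch. Hence no two of $W\times W$, $Q\times P$, $Y\times H$, $P\times Y$ and $H\times Q$ touch, and their union is independent.
\end{proof}

The third rule increases the ratio $t/N$ of a simple gadget. It is needed only for $d\ge4$, and is modelled on the way Gao's product propagates the auxiliary set.

\begin{lemma}\label{lem:simple}
Simple gadgets of types $(N',t')$ in $G_1$ and $(N'',t'')$ in $G_2$ give a simple gadget of type $(N,t)$ in $G_1\boxtimes G_2$, where $N=N'N''$ and $N-4t=(N'-4t')(N''-4t'')$.
\end{lemma}
\begin{proof}
Let $E=(Y_1\times Q_2)\cup(R_1\times Q_2)\cup(Q_1\times X_2)\cup(X_1\times X_2)$, and define
\begin{gather*}
A=(A_1\times A_2)\cup E,\qquad O=(O_1\times O_2)\cup E,\qquad B=(B_1\times O_2)\cup(A_1\times B_2),\\
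K=(K_1\times A_2)\cup(O_1\times K_2)\quad\text{for each letter }K\in\{X,R,Q,Y\}.
\end{gather*}
By~\eqref{eq:allowed}, each of the four parts of $E$ touches no other listed product. The remaining products can touch only as follows:
\begin{itemize}
\item $K_1\times A_2$ with $L_1\times A_2$, and $O_1\times K_2$ with $O_1\times L_2$, for allowed pairs $KL$ of letters from $\{X,R,Q,Y\}$;
\item $A_1\times A_2$ with $O_1\times O_2$, $Y_1\times A_2$ and $O_1\times Y_2$;
\item $B_1\times O_2$ with $O_1\times O_2$, $X_1\times A_2$ and $Y_1\times A_2$;
\item $A_1\times B_2$ with $O_1\times O_2$, $O_1\times X_2$ and $O_1\times Y_2$.
\end{itemize}
All of these are allowed. The sizes are $t=t'o_2+o_1t''$ and $a=o=o_1o_2+4t't''$, so $o\pm2t=(o_1\pm2t')(o_2\pm2t'')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amp}]
First suppose that $t/N=3/148$; we prove the claim with $m=1$. Let $\mathcal G_1$ be the given gadget. Using Lemma~\ref{lem:product}, form $\mathcal G_{2k}$ from two copies of $\mathcal G_k$ for $k=1,2,4,8,16$. Then form $\mathcal G_{48}$ with $\mathcal G_{32}$ as the first factor and $\mathcal G_{16}$ as the second. Thus $\mathcal G_k$ is a gadget in $G^k$. In units of $(N/148)^k$, the profiles for $k=1$ and $k=2$ are
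\[(142,3,0,3,142,3,0,0,3),\qquad(20173,861,18,861,20173,870,9,9,852).\]
The formulas of Lemma~\ref{lem:product} are bilinear with nonnegative coefficients, so lower bounds on the inputs give lower bounds on the output. Rounding down after each later step gives Table~\ref{tab:profiles}. Lemma~\ref{lem:top}, applied to $\mathcal G_{48}$, yields
\[\alpha(G^{96})/N^{96}\ge0.986145^2+2\cdot0.185180\cdot1.171328>1.40629 .\]

In general, Lemma~\ref{lem:simple} gives a simple gadget of type $(N^m,u)$ in $G^m$ with $1-4u/N^m\le34/37$, that is, $148u\ge3N^m$. The graph $G^m$ also has a simple gadget of type $(N^m,0)$: take $A=O$ to be an independent set of size $N^m$. Let $G'$ be the disjoint union of $M=148u$ copies of $G^m$. Use the first gadget in $3N^m$ of the copies and the second in the rest. This is a simple gadget in $G'$ of type $(148uN^m,3uN^m)$. By the first case,
\[M^{96}\alpha(G^{96m})=\alpha\bigl((G')^{96}\bigr)>1.40629\,(MN^m)^{96}.\qedhere\]
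\end{proof}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\caption{Lower bounds on the profile of $\mathcal G_k$, in units of $10^{-6}N^k$.}\label{tab:profiles}
\begin{tabular}{r|rrrrrrrrr}
\toprule
$k$&$a$&$b$&$s$&$r$&$o$&$x$&$f$&$z$&$y$\\
\midrule
4&849704&74737&3944&73948&850083&76693&1972&1923&71662\\
8&727132&136240&15259&131168&729452&143664&7590&7141&121951\\
16&543592&229864&52644&208353&552508&254623&25875&22888&178557\\
32&327374&343459&157049&272827&351443&413222&75754&59951&200336\\
48&213729&462372&206765&288462&271801&556718&92628&64998&185180\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions}\label{sec:con}
From now on $d\ge3$ and $n=2^d+3$. The vertices of $C_n^d$ are the vectors of $\Z_n^d$, and $e_1,\dots,e_d$ are the unit vectors. As in~\cite{baumert}, we view a vertex $v$ as the cube $v+\{0,1\}^d$. Two vertices are equal or adjacent exactly when their cubes meet.

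\begin{lemma}\label{lem:paths}
Let $I$ and $J$ be independent sets of size $N$ in $C_n^d$. Let $w^1,\dots,w^d$ be pairwise non-adjacent vertices such that the paths $\{w^i+ke_i:|k|\le2\}$ are pairwise disjoint and
\[w^i-e_i,\ w^i+2e_i\in I,\qquad w^i+e_i,\ w^i-2e_i\in J\qquad(1\le i\le d).\]
Then $C_n^d$ has a simple gadget of type $(N,d)$.
\end{lemma}
\begin{proof}
Let $Y,Q,R,X,B$ consist of the vertices $w^i+ke_i$ with $k=-2,-1,0,1,2$, respectively. Put $A=I\setminus(Q\cup B)$ and $O=J\setminus(X\cup Y)$.

The cubes of $w^i-e_i$ and $w^i+2e_i$ are separated by a slab of thickness one, which is half of the cube of $w^i$. Any cube meeting the slab meets one of these two cubes. So the box formed by the two cubes and the slab meets no other cube of $I$. Slabs with different $i$ are disjoint because the $w^i$ are non-adjacent. Hence the $d$ boxes are disjoint. The $i$-th box contains the cubes of the $i$-th vertices of $Q,R,X,B$. Therefore none of these four sets touches $A$, and their vertices on different paths are non-adjacent.

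By symmetry, none of $Y,Q,R,X$ touches $O$, and their vertices on different paths are non-adjacent. Within one path only consecutive vertices are adjacent. So all seven sets are independent, and only the pairs $YQ$, $QR$, $RX$, $XB$, $BY$, $AY$, $BO$ and $AO$ can touch.
\end{proof}

We obtain $I$ and $J$ by rounding a lattice, an approach used in~\cite{polak,deboer}. Define
\[T(v_1,\dots,v_d)=(v_2,\dots,v_d,-v_1),\qquad h(v)=\sum_{j=1}^d2^{d-j}v_j .\]
Then $h(Tv)=2h(v)-(2^d+1)v_1$ and $\det(\lambda-T)=\lambda^d+1$. It follows that $(2-T)\Z^d$ consists of the integer vectors $k$ with $h(k)\equiv0\pmod{2^d+1}$. Let
\[\Lambda=\{v\in\R^d:(1-T/n)v\in(2-T)\Z^d\}.\]

\begin{lemma}\label{lem:lattice}
Rounding all points of a translate of $\Lambda$ to the nearest integer vector, with ties rounded up, gives an independent set of size $N_d$ in $C_n^d$.
\end{lemma}
\begin{proof}
For $k\in\Z^d$ we have $h((n-T)k)\equiv(n-2)h(k)\equiv0\pmod{2^d+1}$. So $\Lambda$ contains $n\Z^d$, with index $\det(n-T)/\det(2-T)=N_d$. It now suffices to show that every nonzero $v\in\Lambda$ has a coordinate of absolute value greater than $2$.

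Write $(1-T/n)v=(2-T)k$ with $k\in\Z^d$, and extend $k$ by $k_{j+d}=-k_j$. Summing a geometric series gives
\begin{equation}\label{eq:series}
v_j=2k_j-(n-2)\sum_{l\ge1}k_{j+l}\,n^{-l}.
\end{equation}
If $\mu=\max_j|k_j|\ge2$, then $|v_j|\ge2\mu-\mu\frac{n-2}{n-1}>2$ wherever $|k_j|=\mu$. If $\mu=1$, the extended sequence takes both signs, so some $k_j=\pm1$ with $1\le j\le d$ has a next nonzero term of the opposite sign. That term determines the sign of the sum in~\eqref{eq:series}, and again $|v_j|>2$.
\end{proof}

\subsection{11-Cycle $C_{11}$}\label{sec:11}
For $d=3$, the group $\Lambda/11\Z^3$ is generated by $\frac{11}{148}(1,11,121)$. Negate the second coordinate, and let $L$ be the set of integer vectors congruent modulo $148$ to a multiple of $(1,-11,121)$. By Lemma~\ref{lem:lattice}, for every integer $c$ the set
\[I_c=\Bigl\{\Bigl(\Bigl\lfloor\frac{11u_j+c}{148}\Bigr\rfloor\bmod11\Bigr)_{j=1,2,3}:u\in L\Bigr\}\]
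is independent and has size $148$. It is invariant under cyclic shifts of the coordinates, since $(-11)^3\equiv1\pmod{148}$.

Let $I=I_{26}$. The vectors $(11,27,-1)$ and $(38,26,10)$ of $L$ show that $I$ contains $(0,2,0)$ and $(3,2,0)$.

Let $J$ be $I_{10}$ with the last two coordinates exchanged. The vectors $(-1,11,27)$ and $(26,10,38)$ of $L$ show that $J$ contains $(-1,2,0)$ and $(2,2,0)$.

Both $I$ and $J$ are invariant under cyclic shifts, so Lemma~\ref{lem:paths} applies with
\[w^1=(1,2,0),\qquad w^2=(0,1,2),\qquad w^3=(2,0,1).\]
Indeed, any two of the three paths differ by $2$ in the coordinate that is constant on both. We obtain a simple gadget of type $(148,3)$ in $C_{11}^3$. Proposition~\ref{prop:amp} with $m=1$ gives $\alpha(C_{11}^{288})>1.40629\cdot148^{96}$, and hence
\[\Theta(C_{11})>148^{1/3}\cdot1.40629^{1/288}>5.29583 .\]
In particular $\Theta(C_{11})^3>148.52>N_3+0.16\cdot3$.

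\subsection{19-Cycle $C_{19}$ and longer cycles}\label{sec:19}
For $d\ge4$ we use a criterion for prescribing points of the rounded lattice. Coordinate indices are now read modulo $d$, and $\sgn$ is applied coordinatewise.

\begin{lemma}\label{lem:place}
For $1\le i\le d$, let $\sigma_i=\pm1$ and $w^i\in\Z^d$. Suppose that $|w^i_j|<n/2$ for all $j$, that $w^i_j=0$ exactly when $j\in\{i,i+1\}$, and that
\begin{equation}\label{eq:cong}
2h(w^i-\sgn w^i)+\sigma_i2^{d-i}\equiv0\pmod{2^d+1}.
\end{equation}
Then some independent set of size $N_d$ in $C_n^d$ contains $w^i-\sigma_ie_i$ and $w^i+2\sigma_ie_i$ for every $i$.
\end{lemma}
\begin{proof}
The two required vertices are $p^{i,\tau}=w^i+\frac12(\sigma_i+3\tau)e_i$ for $\tau=\pm1$. Their sign vectors are $\sgn w^i+\tau e_i$, so only their $(i+1)$-th coordinates vanish. Write $(Tv)_j=\eta_jv_{j+1}$, where $\eta_d=-1$ and the other $\eta_j$ equal $1$. Let $V^i\in\Lambda$ satisfy $(1-T/n)V^i=(2-T)e_i$. By~\eqref{eq:series}, $V^i_i=2+1/N_d$.

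Given $\pi\in[-\frac12,\frac12]^d$, define $v=v^{i,\tau}$ from $p=p^{i,\tau}$ as follows. Set $v_i=\frac12(\sigma_i+\tau V^i_i)$, and then, for $j=i-1,i-2,\dots,i+1$ in cyclic order, set
\begin{equation}\label{eq:rec}
v_j=p_j+\eta_j\Bigl(\frac{v_{j+1}-\pi_j}{n}-\frac{\sgn p_{j+1}}2\Bigr).
\end{equation}
We claim that $|v_j-p_j|<\frac12$ for all $j$. This is clear for $j=i$. Suppose that it holds for $j+1$, where $j\ne i$. Since $p_{j+1}\ne0$, the number $v_{j+1}-\pi_j$ has the sign of $p_{j+1}$ and has absolute value less than $n$. So the bracket in~\eqref{eq:rec} lies in $(-\frac12,\frac12)$, and the claim follows by induction.

Since $p_{i+1}=0$, the affine map
\[\pi\mapsto\Bigl(\tfrac12\bigl(v^{i,1}_{i+1}+v^{i,-1}_{i+1}\bigr)\Bigr)_{1\le i\le d}\]
sends $[-\frac12,\frac12]^d$ into itself. Take $\pi$ to be a fixed point. The difference $v^{i,1}-v^{i,-1}$ equals $V^i$, because these vectors agree in coordinate $i$ and satisfy the same recursion in the other coordinates. Thus $v_{i+1}=\pi_i+\frac\tau2V^i_{i+1}$, and so
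\[v_i-\eta_iv_{i+1}/n=\tfrac12\sigma_i+\tau-\eta_i\pi_i/n .\]
Together with~\eqref{eq:rec}, this says that
\[(1-T/n)v=k-(\eta_j\pi_j/n)_{1\le j\le d},\qquad\text{where }k=p-\tfrac12T\sgn p-\tfrac\tau2e_i .\]
Every entry of $k$ lies in $\Z+\frac12$. Modulo $2^d+1$, condition~\eqref{eq:cong} gives
\[h(2k)\equiv2h(p)-2h(\sgn p)-\tau2^{d-i}=2h(w^i-\sgn w^i)+\sigma_i2^{d-i}\equiv0 .\]
Therefore any two of the $2d$ vectors $k$ differ by an element of $(2-T)\Z^d$. So all the $v^{i,\tau}$ lie in one translate of $\Lambda$. They round to the $p^{i,\tau}$, and Lemma~\ref{lem:lattice} completes the proof.
\end{proof}

Let $d\ge4$. Set $w^i_i=w^i_{i+1}=0$ and
\[w^1_3=w^2_4=-3,\qquad w^i_2=2^{d+1-i}+1\quad(3\le i\le d),\]
and set all other entries equal to $1$. The left side of~\eqref{eq:cong} with $\sigma_i=1$ equals $0$ for $i=1,2$, and equals $2^{d-i}(2^d+1)$ for $i\ge3$. So Lemma~\ref{lem:place} gives an independent set $I$ of size $N_d$ containing all $w^i-e_i$ and $w^i+2e_i$.

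Let $g$ be the automorphism that negates the first two coordinates. The vectors $gw^i$ satisfy~\eqref{eq:cong} with $\sigma_1=\sigma_2=1$ and $\sigma_i=-1$ for $i\ge3$, since both terms are unchanged for $i\le2$ and both are negated for $i\ge3$. Apply Lemma~\ref{lem:place} to these data, and let $J$ be the image of the resulting set under $g$. As $\sigma_ige_i=-e_i$ for all $i$, the set $J$ contains all $w^i+e_i$ and $w^i-2e_i$.

The second coordinates of $w^1,\dots,w^d$ are $0,0,2^{d-2}+1,\dots,5,3$.  The third coordinates of $w^1$ and $w^2$ are $-3$ and $0$. Hence the $w^i$ are pairwise non-adjacent and their paths are disjoint. Lemma~\ref{lem:paths} gives a simple gadget of type $(N_d,d)$ in $C_n^d$.

For $d=4$ we have $(1-16/7666)^{41}<34/37$, so Proposition~\ref{prop:amp} with $m=41$ gives
\[\Theta(C_{19})>7666^{1/4}\cdot1.40629^{1/15744}>9.35732 .\]

For any $d\ge4$, put $\rho=d/N_d$. Then $\rho\le4/7666$, because $N_d>n^{d-1}\ge35^{d-1}$ for $d\ge5$. The integer $m=\lceil\ln(37/34)/(4\rho)\rceil$ satisfies the hypothesis of Proposition~\ref{prop:amp}, and $m\rho<0.02114+\rho<0.02167$. Since $\frac1{96}\ln1.40629>0.00355$, we conclude that
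\[\Theta(C_n)^d>N_d\Bigl(1+\frac{0.00355}{m}\Bigr)>N_d+\frac{0.00355}{0.02167}\,d>N_d+0.16\,d .\]
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
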